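\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,bm,mathrsfs}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\dd}{{\rm d}}
\newcommand{\db}{\bar\partial}
\newcommand{\h}{\bm{h}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\lp}{\overleftarrow{\partial}}
\newcommand{\rp}{\overrightarrow{\partial}}

\title{Chiral higher-spin gravity from Moyal deformations of twistor space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
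\maketitle

\begin{abstract}
Boulanger, Herfray, Mason and Parrini conjectured that their nonlinear graviton theorem for higher-spin self-dual gravity extends to chiral higher-spin gravity, with fields of all helicities. We prove such an extension. The main step is an identity: to all orders, and with no field redefinition, the vertices of the covariant field equations are those produced by putting a Moyal-deformed $\db$-operator in harmonic gauge on each twistor plane. At zero cosmological constant we deduce that the series of vertices converges on a Banach space of fields. Up to gauge, germs of solutions are then in bijection with an open set of deformations of twistor space, which contains all small ones and is subject to no condition at the origin. For arbitrary cosmological constant, and for the Poisson contraction, we obtain a bijection to all orders of perturbation theory. In flat space the same twistor data also solve the light-cone equations.
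\end{abstract}

\section{Introduction}

Chiral higher-spin gravity (chiral HiSGra) is a rare example of a local theory in which massless fields of all helicities interact. It was found in light-cone gauge \cite{Metsaev,PS}. Covariant field equations were later constructed for zero \cite{SSSV} and non-zero \cite{SS} cosmological constant $\Lambda$, see also \cite{SSSV2,Didenko}. They contain vertices of every order, generated by a homological recipe that involves an auxiliary spinor $z$ and a special star product. The close relation of the theory to self-dual Yang--Mills theory \cite{Ponomarev} suggests that it has a twistor description along the lines of Penrose and Ward \cite{Penrose,Ward}.

Twistor actions with a Moyal product were proposed by Tran \cite{Tran} and by Mason and Sharma \cite{MS}, and were matched with chiral HiSGra through their spectrum and cubic vertices. Nonlinear correspondences are known for truncations of the covariant theory. Herfray, Krasnov and Skvortsov \cite{HKS} gave one for higher-spin self-dual Yang--Mills theory. Boulanger, Herfray, Mason and Parrini \cite{BHMP} gave one for the higher-spin self-dual gravity of \cite{KST} with $\Lambda=0$. They identify its small solutions, up to gauge, with small deformations $\db+\{\h,-\}$ of non-projective twistor space that meet four requirements. The first three put $\h$ in a normal form. The fourth, boundedness at the origin, removes all helicities below $2$.

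It is conjectured in \cite{BHMP} that chiral HiSGra results when the fourth requirement is dropped and the Moyal product is used. The method of that paper, which builds spacetime from holomorphic planes, does not apply, because negative helicities obstruct these planes. We prove the conjecture in the following form, and extend it to $\Lambda\neq0$.

\begin{Theorem}\label{thm:main}
Consider the covariant equations of chiral HiSGra \cite{SSSV,SS}, for $N\times N$ matrix-valued fields of all helicities.
\begin{enumerate}
\item[(a)] Let $\Lambda=0$ and take all data in the Fourier class of section \ref{ssec:class}. The series of vertices converges for fields of any size. Germs of solutions at a point, up to gauge, correspond bijectively to regular Moyal deformations $\db+[\h,-]$ of twistor space, up to gauge. Regularity is an open condition, satisfied whenever $\h$ has norm at most $1/20$. Nothing is assumed about $\h$ at the origin.
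\item[(b)] Let $\Lambda$ be arbitrary and let $U$ be a convex region of complexified Minkowski or (anti-)de Sitter space, in conformally flat coordinates. As formal perturbation series with helicities bounded above at each order, solutions on $U$ correspond bijectively to Moyal deformations of the twistor space of $U$, both up to gauge. No Fourier condition is needed. The same holds for the Poisson contraction of the theory.
\end{enumerate}
\end{Theorem}

The precise statements are Theorems \ref{thm:finite} and \ref{thm:formal}. A deformation is called regular if it admits a harmonic gauge on one plane; this plays the role of Ward's triviality condition. Part (a) concerns finite solutions, whereas in part (b) we make no claim of convergence.

Both parts rest on Theorem \ref{thm:vertices}, which explains the recipe of \cite{SSSV,SS} geometrically. After a heat transform on the twistor plane, the spinor $z$ is the conjugate coordinate $\bar\lambda$, the special star product is the holomorphic Moyal product, and the contracting homotopy is the Green operator of $\db$. To our knowledge this identification is new. Several of its ingredients are not. Harmonic gauge is due to Woodhouse \cite{Woodhouse} and was applied to higher spins in \cite{MS}. For the undeformed product, the algebraic model of the Dolbeault complex that we use appears in \cite{FHK}, and the higher products on its cohomology were computed by Zeng \cite{Zeng}. Gaussian changes of ordering are familiar in higher-spin theory, and the special star product arose as a limit of them \cite{DGKV}.

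Section \ref{sec:theory} recalls the field equations. In section \ref{sec:twistor} we identify their vertices and obtain a Lax formulation on the correspondence space. Sections \ref{sec:finite} and \ref{sec:formal} prove the two parts of Theorem \ref{thm:main}. Section \ref{sec:pleb} derives the light-cone equations from the twistor data. The integral kernels that we need are given in the appendix.

\section{Chiral higher-spin gravity}\label{sec:theory}

Write $\epsilon(p,q)=p_1q_2-p_2q_1$ for two-component objects. The spinors called $(y,\bar y)$ in \cite{SS} are here $Y=(\lambda_\alpha,\mu^{\dot\alpha})$. Matrix-valued functions of $Y$ are multiplied with
\begin{equation}\label{moyal}
f*g=f\,\exp\Big(\hbar\,\epsilon(\lp_\mu,\rp_\mu)+\hbar\Lambda\,\epsilon(\lp_\lambda,\rp_\lambda)\Big)\,g\,,\qquad \hbar\neq0\,,
\end{equation}
and $\ad_fg=[f,g]=f*g-g*f$. Let $z^\alpha$ be a spinor dual to $\lambda_\alpha$, and put $u=z\cdot\lambda$. The fields are a one-form $\dd x^a\omega_a(x;\lambda,\mu)$ and a zero-form $C(x;z,\mu)$, holomorphic in $x$. They obey
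\begin{equation}\label{eom}
\partial_a\omega_b-\partial_b\omega_a=\V(\omega_a,\omega_b;C)\,,\qquad \partial_aC=\UU(\omega_a;C)\,,
\end{equation}
where $\V$ and $\UU$ are power series in $C$. The variable $\mu$ and the matrix indices enter each vertex only through an ordered product. To define the vertices one can therefore treat the fields as polynomials in $\lambda$ or $z$, with coefficients in an arbitrary associative algebra.

Extend \eqref{moyal} to functions of $z$ by
\begin{equation}\label{star}
F_1\star F_2=F_1\,\exp\big(\lp_\lambda\cdot\rp_z+\lp_z\cdot\rp_\lambda\big)*F_2\,,
\end{equation}
and set
\begin{equation}\label{Theta}
H(\dd z^\alpha F_\alpha)=z^\alpha\!\int_0^1\!\dd t\,F_\alpha(\lambda,tz)\,,\qquad
\Theta[C]=\epsilon(z,\dd z)\int_0^1\! t\,\dd t\;C(tz)\,e^{-tu}\,.
\end{equation}
The functions that occur are integrals of polynomials times $e^{-tu}$, and they are multiplied under the integral sign.\footnote{For $0\leq t<1$, the product $F\star e^{-tu}$ is $e^{-tu}$ times a linear change of variables in $\pi^{-2}\int e^{-|\ell|^2}F(\lambda+\sqrt t\,\ell,z-\sqrt t\,\bar\ell)\,\dd^4\ell$. This converges absolutely when $|F|$ is bounded by a polynomial times $e^{|z||\lambda|}$, and so depends only on the function $F$. Polynomial factors and left multiplication are treated in the same way.} The vertices $\V$ are
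\begin{equation}\label{V}
\V(\omega_1,\omega_2;C)=-\big[\widehat W_1,\widehat W_2\big]_\star\Big|_{z=0}\,,\qquad
\widehat W_i=\sum_{m\geq0}\big(-H\,[\Theta[C],-]_\star\big)^m\omega_i\,.
\end{equation}
Up to constant rescalings of the fields and spinors, \eqref{star} and \eqref{Theta} are equations (3.18), (3.21) and (3.23) of \cite{SS}. Formula \eqref{V} is the sum of the trees described there. Trees containing a product of two one-forms in $\dd z$ vanish, as we shall also see below.

The vertices $\UU$ are fixed by the duality relation of \cite{SS,SSSV2}. Take the coefficient algebra to be matrices of arbitrary size, which distinguishes all orderings, and let $\langle\omega|C\rangle=\tr\,\omega(\partial_z)C|_{z=0}$. Then $\UU(\omega;0)=0$ and, under a variation $\delta C$,
\begin{equation}\label{duality}
\langle\omega_1|\,\delta\,\UU(\omega_2;C)\rangle=\langle\V(\omega_1,\omega_2;C)|\,\delta C\rangle\,.
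\end{equation}
The infinitesimal gauge transformations, with parameter $\eta(x;\lambda,\mu)$, are
\begin{equation}\label{gauge}
\delta\omega_a=\partial_a\eta+\V(\eta,\omega_a;C)\,,\qquad\delta C=\UU(\eta;C)\,.
\end{equation}
Integer helicities are selected by keeping fields that are even in the spinor variables. Every operation below preserves evenness, so the results hold with or without this projection.

\section{Twistor space of chiral higher-spin gravity}\label{sec:twistor}

\subsection{Harmonic gauge on a twistor plane}

Let $\E^0_n$ be the space of smooth functions on $\IC^2\setminus\{0\}$ of weight $n$, meaning that $f(t\lambda)=t^nf(\lambda)$ for $t\in\IC^*$. Let
\begin{equation}
\E^1_n=\E^0_{n+2}\,\sigma\,,\qquad\sigma=\frac{\epsilon(\bar\lambda,\dd\bar\lambda)}{|\lambda|^4}\,.
\end{equation}
Then $\db:\E^0_n\to\E^1_n$ is the Dolbeault complex of $\mathcal O(n)$ on $\mathbb{CP}^1$. The derivatives $\partial_\lambda$ in \eqref{moyal} are taken at fixed $\bar\lambda$, so $\db$ is a derivation of $*$. A one-form is \emph{harmonic} if it equals
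\begin{equation}\label{S}
S[C]=\epsilon(\bar\lambda,\dd\bar\lambda)\sum_{k\geq0}(k+1)!\,\frac{C_k(\bar\lambda)}{|\lambda|^{2k+4}}
\end{equation}
for some $C$, where $C_k$ is the part of $C$ of degree $k$ in $z$. The $k$th term has weight $-k-2$.

With $\dd m$ the invariant probability measure on $S^3$, put $\langle f,a\sigma\rangle=\int\tr(fa)\,\dd m$. Since $\int(p\cdot\lambda)^k(q\cdot\bar\lambda)^k\dd m=(p\cdot q)^k/(k+1)$, we have
\begin{equation}\label{pairing}
\langle\omega,S[C]\rangle=\langle\omega|C\rangle\,.
\end{equation}

\begin{Lemma}\label{lem:hodge}
There are $U(2)$-equivariant projections $P$ of $\E^0_n$ onto holomorphic polynomials and $Q$ of $\E^1_n$ onto harmonic forms, and an equivariant operator $K:\E^1_n\to\E^0_n$, such that
\begin{gather}
K\db=1-P\,,\qquad\db K=1-Q\,,\qquad PK=0\,,\qquad KQ=0\,,\label{hodge}\\
\langle Pf,\beta\rangle=\langle f,Q\beta\rangle\,,\qquad\langle K\beta,\beta'\rangle=-\langle K\beta',\beta\rangle\,.\label{adjoint}
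\end{gather}
In the supremum norm on $S^3$, with $\|a\sigma\|=\|a\|$ and values in any Banach space,
\begin{equation}\label{bounds}
\|P\|,\ \|Q\|,\ \|K\|\leq2\,,\qquad\big\|K|_{\E^1_n}\big\|\leq\frac{4}{\sqrt{1+|n+1|}}\,.
\end{equation}
\end{Lemma}

The proof is in Appendix \ref{app}. By \eqref{hodge}, $\beta$ is harmonic exactly when $K\beta=0$.

\subsection{The vertices}

Let $\A^0$ be the span of the functions $R(\lambda,z)u^{-k}$, where $k\geq0$ and $R$ is a polynomial, homogeneous of degree $k$ in $z$. Let $\A^1=\A^0\,\epsilon(z,\dd z)u^{-2}$. Setting $z=\bar\lambda$ turns $\dd_z$ into $\db$ and identifies $\A^q$ with the $U(2)$-finite elements of $\bigoplus_n\E^q_n$. Hence $P$, $Q$ and $K$ act on these spaces.

The series \eqref{moyal} in $\lambda$ terminates on them. Indeed $\partial_\lambda u=z$ and $\epsilon(z,z)=0$, so each power of $\epsilon(\lp_\lambda,\rp_\lambda)$ must differentiate a numerator.

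\begin{Lemma}\label{lem:heat}
There is a linear map $T$ from $\A^0\oplus\A^1$ to entire functions and one-forms in $(\lambda,z)$, equal to the identity on polynomials in $\lambda$, such that for $f\in\A^0$, $\beta\in\A^1$ and $g\in\A^0\oplus\A^1$,
\begin{gather}
T(f*g)=Tf\star Tg\,,\qquad T(g*f)=Tg\star Tf\,,\label{Tmult}\\
Tf|_{z=0}=Pf\,,\qquad TS[C]=\Theta[C]\,,\qquad HT\beta=TK\beta\,.\label{Tdict}
\end{gather}
\end{Lemma}

\begin{proof}
\emph{Gaussians.} The operator $T_0=\exp(\partial_\lambda\cdot\partial_z)$ is the heat flow on the real slice $z=\bar\lambda$. On polynomials, the Leibniz rule gives
\begin{equation}\label{T0mult}
T_0(F_1*F_2)=T_0F_1\star T_0F_2\,.
\end{equation}
On polynomial multiples of $e^{-\rho u}$, with $\rho\geq0$, one finds $T_0$ by differentiating in $p$ and $q$ the Gaussian integral
\begin{equation}\label{gauss}
T_0\,e^{p\cdot\lambda+q\cdot z-\rho u}=\frac1{(1+\rho)^2}\exp\frac{p\cdot\lambda+q\cdot z+p\cdot q-\rho u}{1+\rho}\,.
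\end{equation}
The result is a polynomial times $e^{-tu}$, where $t=\rho/(1+\rho)<1$. Equation \eqref{T0mult} remains true for $F_i=R_ie^{-\rho_iu}$, because both sides are analytic in $\rho_1,\rho_2\geq0$ and have the same Taylor series at zero. Each derivative in $q$ brings a factor $(1+\rho)^{-1}$. Therefore, if $R$ has degree $l$ in $z$,
\begin{equation}\label{decay}
T_0(Re^{-\rho u})=O\big((1+\rho)^{-2-l}\big)\quad\text{locally uniformly in }(\lambda,z)\,.
\end{equation}

\emph{Definition of $T$.} Put $\dd\nu_k=\rho^{k-1}\dd\rho/(k-1)!$ for $k\geq1$, and let $\nu_0$ be the unit mass at $0$. On the real slice $u^{-k}=\int e^{-\rho u}\dd\nu_k$. For $l\geq k-1$ define
\begin{equation}
T(Ru^{-k})=\int_0^\infty T_0(Re^{-\rho u})\,\dd\nu_k(\rho)\,.
\end{equation}
This converges by \eqref{decay}. It covers $\A^0$, where $l=k$, and the components of $\A^1$, where $l=k-1$. An integration by parts in $\rho$ shows that $Ru^{-k}$ and $(Ru)u^{-k-1}$ have the same image, so $T$ is well defined. Differentiating under the integral and using $\rho\,\dd\nu_k=k\,\dd\nu_{k+1}$ gives $\dd_zTf=T\db f$ for $f\in\A^0$.

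\emph{Products.} In \eqref{moyal}, a derivative that falls on $e^{-\rho_iu}$ produces $-\rho_iz$. Hence
\begin{equation}
R_1e^{-\rho_1u}*R_2e^{-\rho_2u}=\sum_{i,j}\rho_1^i\rho_2^j\,R_{ij}\,e^{-(\rho_1+\rho_2)u}\,,
\end{equation}
where the sum is finite and $R_{ij}$ has degree $l_1+l_2+i+j$ in $z$. The image of $\rho_1^i\rho_2^j\,\dd\nu_{k_1}\dd\nu_{k_2}$ under addition is $c_{ij}\,\dd\nu_{k_1+k_2+i+j}$ for a constant $c_{ij}$. Integrating on the real slice gives
\begin{equation}
R_1u^{-k_1}*R_2u^{-k_2}=\sum_{i,j}c_{ij}\,R_{ij}\,u^{-(k_1+k_2+i+j)}\,.
\end{equation}
Now apply $T_0$ before integrating. When at most one factor is a one-form, \eqref{decay} makes the double integral absolutely convergent, and \eqref{T0mult} yields \eqref{Tmult}.

\emph{The dictionary.} The map $f\mapsto Tf|_{z=0}$ is $U(2)$-equivariant, takes holomorphic values and fixes holomorphic polynomials. Each irreducible representation occurs at most once in $\E^0_n$, so this map is $P$. By \eqref{gauss}, the $k$th term of \eqref{S} is sent to
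\begin{equation}
\epsilon(z,\dd z)\,C_k(z)\int_0^\infty\frac{\rho^{k+1}\dd\rho}{(1+\rho)^{k+3}}\,e^{-tu}
=\epsilon(z,\dd z)\,C_k(z)\int_0^1t^{k+1}e^{-tu}\,\dd t\,.
\end{equation}
Thus $TS[C]=\Theta[C]$. Finally $H\Theta[C]=0$ and $H\dd_zF=F-F|_{z=0}$. Writing $\beta=\db K\beta+Q\beta$, we obtain
$HT\beta=H\dd_zTK\beta=TK\beta-PK\beta=TK\beta$.
\end{proof}

The integrand of $\Theta$ is $T_0$ of a multiple of $\epsilon(z,\dd z)$. So \eqref{T0mult} also gives $\Theta[C]\star\Theta[C']=0$, which is why only the trees in \eqref{V} survive.

\begin{Theorem}\label{thm:vertices}
Let $S=S[C]$ and $W_i=\sum_{m\geq0}(-K\ad_S)^m\omega_i$. For every $\Lambda$, and at every order in $C$,
\begin{equation}\label{vertices}
\V(\omega_1,\omega_2;C)=-P[W_1,W_2]\,,\qquad S\big[\UU(\omega_i;C)\big]=Q[S,W_i]\,.
\end{equation}
\end{Theorem}

\begin{proof}
Lemma \ref{lem:heat} gives $\widehat W_i=TW_i$ by induction on the order, and the first formula follows.

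For the second we check \eqref{duality}. Up to a constant, $\langle1,\beta\rangle$ is the integral over $S^3$ of the closed form $\tr\beta\wedge\dd\lambda_1\wedge\dd\lambda_2$. The Lie derivative of a closed form is exact, so $\langle1,\partial_\lambda\beta\rangle=0$. The corrections in \eqref{moyal} are total derivatives, and therefore $\langle1,f*\beta\rangle=\langle1,\beta*f\rangle=\langle f,\beta\rangle$. It follows that $\langle f,[S,g]\rangle=-\langle g,[S,f]\rangle$. Combined with \eqref{adjoint}, this gives
\begin{equation}
\langle f,\ad_SK\beta\rangle=\langle K\ad_Sf,\beta\rangle\,.
\end{equation}
Now let $\beta=[S,W_2]$. Since $W_2=\omega_2-K\beta$, we have $(1+\ad_SK)\delta\beta=[\delta S,W_2]$. Using $\omega_1=(1+K\ad_S)W_1$, we find
\begin{equation}
\langle\omega_1,Q\,\delta\beta\rangle=\langle\omega_1,\delta\beta\rangle=\langle W_1,[\delta S,W_2]\rangle=-\langle P[W_1,W_2],\delta S\rangle\,,
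\end{equation}
where the last step uses that $\delta S$ is harmonic. By \eqref{pairing} this is \eqref{duality}. As $Q\beta$ vanishes at $C=0$, it equals $S[\UU(\omega_2;C)]$.
\end{proof}

As a check, take $C=1$ and $\Lambda=0$. Then $S=\sigma$ and $K\big((q\cdot\lambda)\sigma\big)=\epsilon(q,\bar\lambda)/|\lambda|^2$. Multiplying by $p\cdot\lambda$ and applying $P$ gives $\frac12\epsilon(q,p)$. The factor $\frac12$ is the area of the triangle over which the cubic vertex of \cite{SS} is integrated.

\subsection{Correspondence space}\label{ssec:corr}

The remainder of this section applies to both classes of fields defined in sections \ref{sec:finite} and \ref{sec:formal}. In each of them $1+K\ad_S$ is inverted by its geometric series when $S$ is harmonic.

Let $W_a(x)$ be functions and $S(x)$ a one-form on the twistor plane, depending also on $\mu$. We call $(W,S)$ a \emph{Lax connection} if the operators $\partial_a+W_a$ and $\db+S$ commute, that is, if
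\begin{equation}\label{lax}
\begin{aligned}
F_a&:=\db W_a+[S,W_a]-\partial_aS=0\,,\\
F_{ab}&:=\partial_aW_b-\partial_bW_a+[W_a,W_b]=0\,.
\end{aligned}
\end{equation}

\begin{Proposition}\label{prop:lax}
The formulae $S=S[C]$ and $W=(1+K\ad_S)^{-1}\omega$ give a bijection from solutions of \eqref{eom} to Lax connections with harmonic $S$. Its inverse has $\omega=PW$.
\end{Proposition}

\begin{proof}
Let $S$ be harmonic. By \eqref{hodge}, $F_a$ vanishes if and only if $KF_a$ and $QF_a$ do. The condition $KF_a=0$ reads $(1+K\ad_S)W_a=PW_a$, which is the stated relation between $W$ and $\omega$. By Theorem \ref{thm:vertices}, $QF_a=0$ is then the second equation in \eqref{eom}, and $PF_{ab}=0$ is the first. When $F_a=0$, the Bianchi identity gives $\db F_{ab}+[S,F_{ab}]=0$. Applying $K$ yields $(1+K\ad_S)F_{ab}=PF_{ab}$. So $F_{ab}$ vanishes if and only if $PF_{ab}$ does.
\end{proof}

\paragraph{Gauge symmetry in correspondence space}
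A $*$-invertible function $g$ acts on Lax connections by
\begin{equation}\label{fingauge}
W^g=g^{-1}*(\dd g+W*g)\,,\qquad S^g=g^{-1}*(\db g+S*g)\,,
\end{equation}
where $\dd$ is the spacetime derivative. We call $g$ a \emph{finite gauge transformation} of a solution if $S^g$ is again harmonic.

These transformations integrate \eqref{gauge}. A flow of \eqref{gauge} is a solution of \eqref{eom} with one more coordinate $t$ and $\omega_t=\eta$. Proposition \ref{prop:lax} holds for any number of coordinates, so the flow is given by \eqref{fingauge} with $\partial_tg=g*W_t$ and $g|_{t=0}=1$. Conversely, a path of finite gauge transformations gives a flow, with $\eta=P(g^{-1}*\partial_tg)$. We shall see that every finite gauge transformation near the identity is the endpoint of such a path.

\paragraph{The flat and (anti-)de Sitter models}
Regard $x$ as a $2\times2$ matrix with adjugate $\tilde x$. Where $1+\Lambda\det x\neq0$, define twistor coordinates by
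\begin{equation}\label{incidence}
Z(x,Y)=(1+\Lambda\det x)^{-1/2}\,\big(\lambda-\Lambda\tilde x\mu,\ \mu+x\lambda\big)\,.
\end{equation}
The linear map $Y\mapsto Z$ preserves the bivector in \eqref{moyal}, hence the product. It sends $\mu=0$ to the twistor plane of $x$. The vacuum is $C=0$, $\omega=\omega_0$, where $\omega_0$ is flat, homogeneous quadratic in $Y$, and such that
\begin{equation}
D=\dd+[\omega_0,-]
\end{equation}
is the exterior derivative at constant $Z$. For $\Lambda\neq0$, commutators with quadratics realise $\mathfrak{sp}(4,\IC)$ faithfully. So $D$ determines $\omega_0$, and $D^2=0$ makes it flat. For $\Lambda=0$ one checks directly that
\begin{equation}
\omega_0=\frac1{2\hbar}\,\epsilon\big(\dd x\,\lambda,\ \mu+\tfrac12x\lambda\big)\,,\qquad D=\dd-(\dd x\,\lambda)\cdot\partial_\mu
\end{equation}
have these properties.

\section{Nonlinear chiral higher-spin graviton theorem}\label{sec:finite}

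In this section $\Lambda=0$.

\subsection{Moyal deformations of twistor space}\label{ssec:class}

At finite $\hbar$ the series \eqref{moyal} diverges on general holomorphic functions, so a class of functions must be chosen. Rescale $\mu$ to make $\hbar$ imaginary. For $r>0$ let $\mathcal W_r$ consist of the Fourier transforms of matrix-valued measures $\hat f$ on $\mathbb R^2$ with
\begin{equation}
f(\mu)=\int e^{i\kappa\cdot\mu}\,\dd\hat f(\kappa)\,,\qquad\|f\|_{\mathcal W_r}=\int e^{r|\kappa|}\,\dd|\hat f|(\kappa)<\infty\,.
\end{equation}
Such functions are holomorphic for $|{\rm Im}\,\mu|<r$, and they approximate any holomorphic function on a ball. The Moyal product of two exponentials is their ordinary product times a phase. It therefore makes $\mathcal W_r$ a unital Banach algebra.

Fix $0<c_-<c_+$. We work on the regions
\begin{equation}
\mathbb T_r=\{\,c_-<|\lambda|<c_+\,,\ |{\rm Im}\,\mu|<r\,\}
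\end{equation}
of non-projective twistor space. For a function or one-form $f=\sum_nf_n$, decomposed by weight in $\lambda$ at fixed $\mu$, set
\begin{equation}\label{norm}
\|f\|_r=\sum_{n\in\mathbb Z}\max(c_-^n,c_+^n)\,\sup_{|\lambda|=1}\|f_n\|_{\mathcal W_r}\,.
\end{equation}
Then $\|f*g\|_r\leq\|f\|_r\|g\|_r$. Let $\B^1_r$ be the completion of $\A^1\otimes\mathcal W_r$ in this norm. Let $\B^0_r$ be the Banach algebra obtained by completing $\A^0\otimes\mathcal W_r$ in the norm $\|f\|_r+\|\db f\|_r$. The operators of Lemma \ref{lem:hodge} extend continuously to these spaces.

A \emph{Moyal deformation} is an operator $\db+[\h,-]$ with $\h\in\B^1_r$ for some $r>0$. Such an $\h$ has exactly the normal form of \cite[section 4.1]{BHMP}. That is, $\h=h\,\epsilon(\bar\lambda,\dd\bar\lambda)$, with $h$ holomorphic in $\mu$ and $\bar\lambda\cdot\partial_{\bar\lambda}h=-2h$, so that integrability is automatic. All homogeneities are allowed. In particular, let $\h$ be in this normal form and continuous with values in $\mathcal W_r$ on $0<|\lambda|<c$, where $c>c_+$. Then $\h\in\B^1_r$ by Cauchy's estimates, however singular it is at $\lambda=0$.

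Two deformations $\h$ and $\h'$ are \emph{equivalent} if $\h'=\h^g$, as in \eqref{fingauge}, for some $r>0$ and some invertible $g\in\B^0_r$. A deformation is \emph{regular} if it is equivalent to a harmonic one.

On spacetime we consider germs at $x=0$. We require $\omega-\omega_0$, $S[C]$ and the gauge transformations to be holomorphic in $x$, with values in $\B^0_r$ or $\B^1_r$ for some $r>0$. The vacuum enters only through $\ad_{\omega_0}$, which is a bounded derivation from $\B^q_r$ to $\B^q_{r'}$ for $r'<r$. We shall decrease $r$ finitely many times without comment.

\subsection{Convergence and existence of the harmonic gauge}

\begin{Proposition}\label{prop:conv}
If $S\in\B^1_r$ is harmonic, then
\begin{equation}\label{volterra}
\big\|(K\ad_S)^mf\big\|_r\leq\frac{(8\|S\|_r)^m}{\sqrt{m!}}\,\|f\|_r\,.
\end{equation}
Hence $1+K\ad_S$ is invertible on $\B^0_r$, and the series $\V$ and $\UU$ converge absolutely for fields of any size.
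\end{Proposition}

\begin{proof}
Decompose $f$ and each copy of $S$ by weight. All weights of $S$ are at most $-2$. In any one term, the $m$ operators $K$ therefore act at weights $n_1>\dots>n_m$ that differ by at least $2$. The $j$th smallest of the numbers $|n_i+1|$ is then at least $j-1$. By \eqref{bounds}, the product of the norms of these operators is at most $4^m/\sqrt{m!}$. Each commutator contributes a factor $2$, and summing over weights gives \eqref{volterra}.

Since $\db K=1-Q$ is bounded, the geometric series also converges in $\B^0_r$. So does the series
\begin{equation}
W-\omega_0=\sum_{m\geq0}(-K\ad_S)^m\big(\omega-\omega_0-K[S,\omega_0]\big)\,.
\end{equation}
By \eqref{vertices}, each vertex extends continuously from polynomials to these spaces, and their sum converges.
\end{proof}

The next lemma follows Kuranishi's method \cite{Kuranishi}.

\begin{Lemma}\label{lem:slice}
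(i) If $\|\h\|_r\leq1/20$, then $\h$ is regular.

(ii) Let $S\in\B^1_r$ be harmonic. For $\h$ near $S$ and $\eta=P\eta$ near $0$, there is a unique $g\in\B^0_r$ near $1$ such that $\h^g$ is harmonic and $Pg=1+\eta$. It depends holomorphically on $(\h,\eta)$.
\end{Lemma}

\begin{proof}
(i) Consider the equation
\begin{equation}\label{fixed}
\beta=\h-\h*K\beta+K\beta*Q\beta
\end{equation}
on the ball $\|\beta\|_r\leq1/10$. By \eqref{bounds}, the right-hand side has norm at most $\frac1{20}+\frac1{100}+\frac4{100}=\frac1{10}$ and Lipschitz constant at most $\frac1{10}+\frac8{10}$. So there is a fixed point. The element $g=1-K\beta$ is invertible in $\B^0_r$: we have $\|K\beta\|_r\leq1/5$, so the Neumann series and its $\db$-derivative converge. Finally, $\db g=Q\beta-\beta$ turns \eqref{fixed} into $\db g+\h*g=g*Q\beta$. Thus $\h^g=Q\beta$.

(ii) As $PK=0$, the two conditions amount to $Pg+K(\h^g)=1+\eta$. At $\h=S$ and $g=1$, the derivative of the left-hand side in $g$ is $P+K\db+K\ad_S=1+K\ad_S$. This is invertible by Proposition \ref{prop:conv}, and the implicit function theorem applies.
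\end{proof}

Part (ii) shows that regularity is an open condition. Taking $\h=S(x)$ and replacing $\eta$ by $t\eta$, it also joins any finite gauge transformation near the identity to the identity, as promised in section \ref{ssec:corr}.

\subsection{Correspondence with chiral higher-spin gravity}

The incidence relation \eqref{incidence} acts by $\tau_xf(\lambda,\mu)=f(\lambda,\mu+x\lambda)$. Let $\|x\|$ be the operator norm and let $r'<r$. The inequality $|\kappa|^m/m!\leq(r-r')^{-m}e^{(r-r')|\kappa|}$ gives
\begin{equation}\label{transl}
\frac1{m!}\big\|(x\lambda\cdot\partial_\mu)^mf\big\|_{r'}\leq\Big(\frac{c_+\|x\|}{r-r'}\Big)^m\|f\|_r\,.
\end{equation}
So $\tau_x:\B^q_r\to\B^q_{r'}$ is holomorphic in $x$ for $c_+\|x\|<r-r'$. It preserves products, commutes with $\db$ and satisfies $D\tau_x=\tau_x\dd$.

\begin{Theorem}\label{thm:finite}
The assignment $(\omega,C)\mapsto\h=S[C]|_{x=0}$ induces a bijection from germs of solutions of \eqref{eom}, modulo finite gauge transformations, to regular Moyal deformations, modulo equivalence. The solution attached to $\h$ is
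\begin{equation}\label{reconstruct}
S[C]=(\tau_x\h)^{g}\,,\qquad\omega=\omega_0+P\big(g^{-1}*Dg\big)\,,
\end{equation}
where $g(x)$ is any holomorphic germ that makes $(\tau_x\h)^g$ harmonic.
\end{Theorem}

\begin{proof}
Evaluating a gauge transformation at $x=0$ shows that the map is well defined.

To prove surjectivity, let $\h$ be regular. We may assume that it is harmonic. By \eqref{transl} and Lemma \ref{lem:slice}(ii), there is a holomorphic $g(x)$ with $g(0)=1$ that makes $(\tau_x\h)^g$ harmonic. The pair $(\omega_0,\tau_x\h)$ is a Lax connection, because $\omega_0$ is flat and holomorphic and $D\tau_x\h=0$. Its transform by $g$ is a Lax connection with harmonic $S$. Proposition \ref{prop:lax} then gives the solution \eqref{reconstruct}, which has $S|_{x=0}=\h$.

To prove injectivity, let $(W,S)$ be the Lax connection of any solution. The equation $F_{ab}=0$ says that $B=\tau_{-x}(W-\omega_0)$ is a flat holomorphic connection with values in a Banach algebra. Integration along rays gives an invertible $k(x)$ with $k(0)=1$ and $B=k^{-1}*\dd k$. Put $g=\tau_xk$. Then $W=\omega_0^g$, so $(W,S)=(\omega_0,S')^g$ for some $S'$. The equation $F_a=0$ becomes $DS'=0$, whence $S'=\tau_x\h$ with $\h=S|_{x=0}$. Every solution thus has the form \eqref{reconstruct}.

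Suppose now that two solutions give equivalent deformations, $\h'=\h^{k_0}$. Since $D\tau_xk_0=0$, the function $\tau_xk_0$ transforms $(\omega_0,\tau_x\h)$ into $(\omega_0,\tau_x\h')$. Hence $g^{-1}*\tau_xk_0*g'$ is a finite gauge transformation between the two solutions.
\end{proof}

For small data the construction is explicit. If $\|\h\|_r\leq1/40$, then \eqref{transl} gives $\|\tau_x\h\|_{r/2}\leq1/20$ for $\|x\|<r/(4c_+)$. Iterating \eqref{fixed} converges uniformly there, and produces a holomorphic solution on this whole ball.

\section{Cosmological constant and Poisson contraction}\label{sec:formal}

We now allow any $\Lambda$. Let $U\subset\IC^4$ be a convex open set on which $1+\Lambda\det x\neq0$. The projective correspondence space is $\F=U\times\mathbb{CP}^1$. The map $\pi(x,[\lambda])=[\lambda,x\lambda]$ is a submersion onto an open set $\mathbb{PT}_U\subset\mathbb{CP}^3$, and its fibres are convex.

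\subsection{Perturbations}

The \emph{total weight} is the homogeneity in $Y$, or equivalently in $Z$. Helicity $s$ has total weight $2s-2$ in $\omega$, in $S[C]$ and in $\h$. A \emph{perturbation} is a formal series $\sum_{j\geq1}\gamma^jf^{(j)}$, where $f^{(j)}$ is a formal sum of components of total weight at most $d_j$. We fix the bounds $d_j$ and assume $d_i+d_j\leq d_{i+j}$, which can always be arranged by raising them. On $\F$, each component is in addition a formal Taylor series in $\mu$, with coefficients holomorphic in $x$ and smooth in $\lambda$.

Each power of $\hbar$ in \eqref{moyal} lowers the total weight by $2$. Every component of a product of perturbations is therefore a finite sum. We take $\omega-\omega_0$ and $S[C]$ to be perturbations, and gauge transformations to be exponentials of perturbations. The results of section \ref{sec:twistor} then apply componentwise.

Following \cite{MS}, a \emph{perturbative Moyal deformation} is a perturbation $\h$ whose components of total weight $n$ are matrix-valued elements of $\Omega^{0,1}(\mathbb{PT}_U,\mathcal O(n))$, with
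\begin{equation}
\db\h+\tfrac12[\h,\h]=0\,.
\end{equation}
Let $\G$ be the sheaf of groups on $\mathbb{PT}_U$ formed by exponentials of holomorphic perturbations. On polydiscs, the Dolbeault lemma gives $\h=k_i^{-1}*\db k_i$ order by order, and hence a cocycle $G_{ij}=k_i*k_j^{-1}$. Conversely, a partition of unity splits any cocycle smoothly, order by order. So deformations modulo $\h\mapsto\h^k$ are classified by $H^1(\mathbb{PT}_U,\G)$, the set of isomorphism classes of $\G$-torsors.

The \emph{Poisson contraction} is obtained by taking $N=1$ and keeping only the term of each commutator that is linear in $\hbar$. It is the limit $\hbar\to0$ of \eqref{eom} at fixed $\hbar\omega$ and $\hbar C$. Exponentials are then multiplied by the Baker--Campbell--Hausdorff series. The arguments of this section use only the Lie bracket, so they cover both theories.

\subsection{The correspondence}

For a holomorphic function $f$ on twistor space, let $\pi^*f$ be the Taylor expansion of $f(Z(x,Y))$ in $\mu$. This map is injective and preserves brackets. The following lemma is a relative version of Fedosov's resolution \cite{Fedosov}.

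\begin{Lemma}\label{lem:poincare}
Consider forms in $\dd x$ of fixed total weight, holomorphic in $(x,\lambda)$ and formal in $\mu$. Every point of $\F$ has arbitrarily small neighbourhoods, independent of the weight, on which $D$-closed functions are pull-backs and $D$-closed forms of positive degree are $D$-exact.
\end{Lemma}

\begin{proof}
Choose a linear form $L(Z)$ that does not vanish at the point, and put $\mu'=\mu/L(Z)$. Inside $U\times\mathbb{CP}^3$, with points $(x,[Y])$, the space $\F$ is given by $\mu'=0$. As $\pi$ is a submersion, we can complete $[Z]$ and $\mu'$ to coordinates $([Z],v,\mu')$ on a polydisc, with $v\in\IC^2$. After division by a power of $L(Z)$, the operator $D$ is the de Rham differential in $(v,\mu')$. The radial homotopy in these variables preserves the total degree in $(\mu',\dd\mu')$. It therefore acts on formal series and proves both claims.
\end{proof}

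\begin{Theorem}\label{thm:formal}
For every $\Lambda$, perturbative solutions of \eqref{eom} on $U$, modulo gauge, are in bijection with perturbative Moyal deformations over $\mathbb{PT}_U$, modulo gauge. The same holds for the Poisson contraction.
\end{Theorem}

\begin{proof}
We construct three bijections,
\begin{equation}
\frac{\text{solutions}}{\text{gauge}}\ \simeq\ \frac{\text{Lax connections}}{\text{gauge}}\ \simeq\ H^1(\F,\pi^{-1}\G)\ \simeq\ H^1(\mathbb{PT}_U,\G)\,.
\end{equation}

\emph{First bijection.} If $S$ is harmonic below order $j$, the transformation $\exp(-\gamma^jKS^{(j)})$ makes it harmonic through order $j$. So every Lax connection is equivalent to one with harmonic $S$, and Proposition \ref{prop:lax} applies. Moreover, for harmonic $S$ and $g=\exp\xi$, the condition $K(S^g)=0$ determines $(1-P)\xi^{(j)}$ from lower orders and leaves $P\xi$ free. Scaling $P\xi$ to zero shows that all finite gauge transformations are flows of \eqref{gauge}.

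\emph{Second bijection.} A Lax connection is locally of the form $(\omega_0,0)^g$. To see this, first remove $S$ order by order with the Dolbeault lemma on a polydisc. The equation $F_a=0$ then makes $W$ holomorphic. By $F_{ab}=0$, the lowest-order term of $W-\omega_0$ is $D$-closed. Lemma \ref{lem:poincare} allows us to remove it, and we continue on the same neighbourhood.

Two local choices of $g$ differ on the left by a factor annihilated by $\db$ and $D$. By Lemma \ref{lem:poincare}, this factor is a section of $\pi^{-1}\G$. The local choices thus form a $\pi^{-1}\G$-torsor. An isomorphism $g\mapsto g'$ between two such torsors is the same as a global gauge transformation $g^{-1}*g'$ between the Lax connections.

Every torsor arises in this way. Its cocycle can be written as $g_i*g_j^{-1}$, with $g_i$ holomorphic in $x$ and smooth in $\lambda$. Indeed, at each order a partition of unity gives a smooth splitting. Its failure to be holomorphic in $x$ is, for each component, a $\db_x$-closed $(0,1)$-form on $U$ with values in the Fr\'echet space $\E^0_n$. This form is exact because $U$ is Stein. The local connections $(\omega_0,0)^{g_i}$ then agree on overlaps.

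\emph{Third bijection.} A $\pi^{-1}\G$-torsor is locally constant along the fibres of $\pi$, and these are connected and simply connected. Cover $\mathbb{PT}_U$ by sets $V_i$ over which $\pi$ has a section lying in a trivialising set. Continuation along the fibres extends each trivialisation to all of $\pi^{-1}(V_i)$. The extension is continuous, because a path in one fibre is covered by finitely many product charts, which also serve for nearby fibres. As the fibres are connected, sections of $\pi^{-1}\G$ over any set $\pi^{-1}(V)$ are pull-backs. This applies to the transition functions, so the torsor is a pull-back. It also applies to isomorphisms between pulled-back torsors, which gives injectivity.
\end{proof}

At first order in $\gamma$ one recovers the Penrose transform of $H^1(\mathbb{PT}_U,\mathcal O(2s-2))$ for every $s$ \cite{EPW}.

\paragraph{Higher-spin self-dual gravity}
In the Poisson contraction, total weights $\geq2$ form a subalgebra that is preserved by every step above. Restricting to it amounts to the boundedness requirement of \cite{BHMP}. In this case $S=O(\mu^4)$, so $W=A+E_{\dot\alpha}\mu^{\dot\alpha}+O(\mu^2)$ with $A$ and $E_{\dot\alpha}$ holomorphic in $\lambda$. At $\mu=0$, the equation $F_{ab}=0$ reads
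\begin{equation}
\mathcal F:=\dd A+2\hbar\Lambda\,\partial_{\lambda_1}A\wedge\partial_{\lambda_2}A=-2\hbar\,E_{\dot1}\wedge E_{\dot2}\,.
\end{equation}
Hence $\mathcal F\wedge\mathcal F=0$, which is the field equation of \cite{KST} for arbitrary $\Lambda$.

\section{Plebanski potentials}\label{sec:pleb}

We return to $\Lambda=0$ and work perturbatively near $x=0$. Write $x\lambda=\lambda_1v+\lambda_2w$ and $\zeta=\lambda_2/\lambda_1$. Put $\Box=\epsilon(\partial_v,\partial_w)$ and $\mathcal P=\epsilon(\lp_w,\rp_w)$. Up to normalisations, the light-cone equations of chiral HiSGra \cite{Metsaev,PS}, in the form given by Monteiro \cite{Monteiro}, are
\begin{equation}\label{lightcone}
\Box\phi_s=\sum_{k\geq1}\ \sum_{s_1+s_2=s+k}\frac{\hbar^{k-1}}{(k-1)!}\ \phi_{s_1}\mathcal P^k\phi_{s_2}\,.
\end{equation}
The Poisson contraction, called chs(0) in \cite{Monteiro}, keeps only $k=2$. We derive \eqref{lightcone} by Ward's splitting argument \cite{Ward}, with $\lambda_2$ as a parameter. For the Moyal deformation of self-dual gravity, see \cite{Strachan,Takasaki}.

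A neighbourhood of the twistor line of $x=0$ is covered by two polydiscs, lying over $|\zeta|<2$ and $|\zeta|>1/2$. A deformation is given there by a single patching function $G$. Order by order, Laurent expansion gives a unique factorisation
\begin{equation}\label{split}
\pi^*G=g_-*g_+^{-1}\,,\qquad\log g_-=\lambda_1^{-1}\Phi+O(\lambda_1^{-2})\,,
\end{equation}
in which $\log g_-$ contains only negative powers of $\lambda_1$ and $\log g_+$ only non-negative ones. All powers of $\lambda_2$ are allowed. Define $\phi_s(v,w)$ by $\Phi|_{\mu=0}=\sum_s\lambda_2^{2s-1}\phi_s$.

\begin{Proposition}
The fields $\phi_s$ solve \eqref{lightcone}. Every germ of a perturbative solution of \eqref{lightcone} arises in this way, and hence comes from a solution of the covariant equations \eqref{eom}.
\end{Proposition}

\begin{proof}
Here $D=\dd v\cdot(\partial_v-\lambda_1\partial_\mu)+\dd w\cdot(\partial_w-\lambda_2\partial_\mu)$. From $D\pi^*G=0$ we get $g_-^{-1}*Dg_-=g_+^{-1}*Dg_+$. The left-hand side has no positive powers of $\lambda_1$ and the right-hand side no negative ones. Therefore
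\begin{equation}\label{linear}
g_\pm^{-1}*Dg_\pm=-\dd v\cdot\partial_\mu\Phi\,.
\end{equation}
The $\dd w$ component says that $g_\pm$ and $\Phi$ depend on $w$ and $\mu$ only through $\hat w=w+\mu/\lambda_2$. The compatibility condition of the $\dd v$ components is
\begin{equation}
\epsilon(\partial_v,\partial_\mu)\Phi=[\partial_{\mu^{\dot1}}\Phi,\partial_{\mu^{\dot2}}\Phi]\,,
\quad\text{that is,}\quad
\lambda_2^{-1}\Box\Phi=\lambda_2^{-2}\,\Phi\,\mathcal P\,e^{\hbar\mathcal P/\lambda_2^2}\,\Phi\,.
\end{equation}
At $\mu=0$, its coefficient of $\lambda_2^{2s-2}$ is \eqref{lightcone}.

Conversely, a solution of \eqref{lightcone} defines $\Phi=\sum_s\lambda_2^{2s-1}\phi_s(v,\hat w)$, for which \eqref{linear} is compatible. It can then be integrated order by order along the planes $v+\zeta\hat w={\rm const}$, on a fixed neighbourhood. For $|\zeta|>1/2$, including $\zeta=\infty$, impose $\log g_+=0$ at $v=0$. For $|\zeta|<2$, write the system as
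\begin{equation}
g_-^{-1}*(\partial_{\hat w}-\zeta\partial_v)g_-=\lambda_1^{-1}\partial_{\hat w}\Phi
\end{equation}
and impose $\log g_-=\lambda_1^{-1}\Phi$ at $\hat w=0$. The solutions have the expansions required in \eqref{split}. The product $g_-*g_+^{-1}$ is annihilated by $D$, so it is the pull-back of a patching function $G$. Uniqueness of the factorisation returns the given $\phi_s$, and Theorem \ref{thm:formal} turns $G$ into a solution of \eqref{eom}.
\end{proof}

\section{Discussion}

The correspondence of \cite{BHMP} extends to chiral HiSGra once holomorphic planes are replaced by a harmonic gauge on each plane. The Poisson contraction at $\Lambda=0$ shows how the two notions are related. In harmonic gauge, the plane $\mu=0$ is holomorphic exactly when $\partial_\mu S$ vanishes on it. This derivative contains only helicities $s\leq\frac12$. The obstruction to holomorphic planes noted in \cite{BHMP} is thus part of the zero-form $C$. The poles found there are those that $g_-$ is allowed to have at $\lambda_2=0$ in \eqref{split}, and they are absent in harmonic gauge.

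Some analytic questions remain open. For $\Lambda\neq0$ the Moyal product differentiates in $\lambda$ and is not bounded in the norm \eqref{norm}, so our result is formal in that case. The same is true of the Poisson contraction. The ball in Lemma \ref{lem:slice} allows Hamiltonians $2\hbar\h$ of size $|\hbar|/10$ and shrinks as $\hbar\to0$, so Theorem \ref{thm:finite} does not imply the finite theorem of \cite{BHMP}. Finally, we have not determined which large deformations are regular. Their failure to be regular on a given plane would be the higher-spin counterpart of a jumping line.

\appendix
\section{Kernels on the three-sphere}\label{app}

We prove Lemma \ref{lem:hodge}. For $|\lambda|=1$, define at weight $n$
\begin{align}
Pf(\lambda)&=(n+1)\int(\bar\ell\cdot\lambda)^nf(\ell)\,\dd m(\ell)&&(n\geq0)\,,\\
Q(a\sigma)(\lambda)&=(-n-1)\,\sigma\int(\bar\lambda\cdot\ell)^{-n-2}a(\ell)\,\dd m(\ell)&&(n\leq-2)\,,\\
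K(a\sigma)(\lambda)&=\int\frac{(\bar\ell\cdot\lambda)^{n+1}}{\epsilon(\ell,\lambda)}\,a(\ell)\,\dd m(\ell)&&(n\geq-1)\,,\\
K(a\sigma)(\lambda)&=\int\frac{(\bar\lambda\cdot\ell)^{-n-1}}{\epsilon(\ell,\lambda)}\,a(\ell)\,\dd m(\ell)&&(n\leq-1)\,.
\end{align}
Set $P$ and $Q$ to zero at the remaining weights. These are the Szeg\H{o} projection and its conjugate. The relations \eqref{adjoint} are visible in the kernels.

Let $n\geq-1$. In the chart $\lambda=(1,\zeta)$, with $a\sigma=b\,\dd\bar\zeta$, the formula for $K$ becomes
\begin{equation}
K(b\,\dd\bar\zeta)(\zeta)=\frac1\pi\int\Big(\frac{1+\bar\zeta'\zeta}{1+|\zeta'|^2}\Big)^{n+1}\frac{b(\zeta')}{\zeta-\zeta'}\,\dd^2\zeta'\,.
\end{equation}
The Cauchy--Pompeiu formula gives $\db K=1$. The space $\E^1_n$ contains only $SU(2)$ spins $\geq n/2+1$, whereas the image of $P$ has spin $n/2$. Hence $PK=0$. The function $f-K\db f$ is holomorphic, so it equals $Pf$. This proves \eqref{hodge} for $n\geq-1$. The remaining weights follow by transposition, using \eqref{adjoint} and the identity $\langle f,\db g\rangle=-\langle g,\db f\rangle$ given by Stokes' theorem.

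For the bounds, note that $y=|\bar\ell\cdot\lambda|^2$ is uniformly distributed on $[0,1]$ and that $|\epsilon(\ell,\lambda)|^2=1-y$. The kernel of $P$ thus has $L^1$ norm $2(n+1)/(n+2)<2$, and likewise for $Q$. With $l=|n+1|$, the kernel of $K$ has $L^1$ norm
\begin{equation}
\int_0^1\frac{y^{l/2}\,\dd y}{\sqrt{1-y}}\ \leq\ \min\Big(2,\sqrt{2\pi/l}\,\Big)\ \leq\ \frac4{\sqrt{1+l}}\,,
\end{equation}
where we used $y\leq1$ and $y\leq e^{-(1-y)}$. Bounds on the $L^1$ norms of the kernels apply equally to Banach-valued functions. This proves \eqref{bounds}.\qed

\end{document}
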